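\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{metathm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Systolizing buildings of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Coxeter group with finite exponents and infinite special subgroups of rank $3$ is systolic if and only if none of these subgroups has type $(2,4,4)$, $(2,4,5)$ or $(2,5,5)$. In that case every group acting geometrically on a building of that type is systolic. We also determine all systolic Coxeter groups of rank $4$, and show that with infinite exponents no finite list of forbidden special subgroups suffices, even in dimension $2$.
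\end{abstract}
\maketitle

\section{Introduction}

A flag simplicial complex is \emph{$6$--large} if each of its cycles of length $4$ or $5$ has a diagonal. Simply-connected complexes with $6$--large vertex links are called \emph{systolic}, and so are the groups acting on them geometrically, that is properly and cocompactly. This combinatorial form of nonpositive curvature is due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and Haglund \cite{H}, and in the language of bridged graphs to Chepoi \cite{C}.

We call a Coxeter group $W$ \emph{systolizable} if every group acting geometrically on a building of type $W$ is systolic. In particular $W$ itself is then systolic. We refer to $(2,4,4)$, $(2,4,5)$ and $(2,5,5)$ as the \emph{excluded types}. Przytycki and Schwer \cite{PS} proved that the triangle groups of all other types are systolizable, and that $(2,4,4)$ is not systolic. Neither are $(2,4,5)$ and $(2,5,5)$, by the work of Wilks \cite{Wilks} and Karrer, Schwer and Struyve \cite{KSS}. In rank $4$, it is shown in \cite[Thm 3]{PS} that $W$ is systolizable if its exponents are finite, at most one of them is $2$, and its special rank $3$ subgroups are infinite and not of excluded type. In this article we remove the restrictions on the rank and on the number of exponents $2$.

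\begin{metathm}\label{thm:main}
Let $W$ be a Coxeter group of any finite rank with finite exponents, all of whose special rank $3$ subgroups are infinite. The following are equivalent.
\begin{enumerate}
\item[(i)] No special subgroup of $W$ is of excluded type.
\item[(ii)] $W$ is systolic.
\item[(iii)] $W$ is systolizable.
\end{enumerate}
\end{metathm}

In rank $4$ we can drop all the hypotheses.

\begin{metathm}\label{thm:four}
Let $W$ be a Coxeter group of rank $4$. The following are equivalent.
\begin{enumerate}
\item[(i)] No special subgroup of $W$ is of excluded type, and $W$ is not one of the twelve reflection groups of compact Euclidean or hyperbolic tetrahedra.
\item[(ii)] $W$ is systolic.
\item[(iii)] $W$ is systolizable.
\end{enumerate}
\end{metathm}

Our proof of Theorem~\ref{thm:main} allows infinite exponents as long as there is no special subgroup of type $(2,2,\infty)$. With such subgroups the theorem fails, and it cannot be repaired by excluding finitely many further types.

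\begin{metathm}\label{thm:odd}
For each odd $n\geq 5$ there is a right-angled Coxeter group of rank $2n$ that is not systolic, although its special rank $3$ subgroups are infinite and all its proper special subgroups are systolizable.
\end{metathm}

For arbitrary exponents we give a sufficient criterion, Theorem~\ref{thm:polar}. It has the following consequence, whose analogue for Artin groups is due to Huang and Osajda \cite{HO}. The \emph{defining graph} of $W$ has a vertex for each generator and an edge for each finite exponent, labeled by that exponent.

\begin{metathm}\label{thm:almost}
Suppose that in the defining graph of $W$ no triangle has an edge labeled by $2$, and no cycle of length $4$ has three or more such edges. Then $W$ is systolizable. In particular, this holds for all hyperbolic right-angled Coxeter groups with $2$--dimensional Davis complex.
\end{metathm}

\medskip

\noindent\textbf{Organization.} Sections~\ref{sec:prelim} and~\ref{sec:res} collect what we need about $6$--large complexes and buildings. In Section~\ref{sec:odd} we show that the groups of Theorem~\ref{thm:odd} are not systolic. In Section~\ref{sec:main} we construct the complex for Theorem~\ref{thm:main} and prove that it is simply-connected. Its links are examined in Section~\ref{sec:links}. In Section~\ref{sec:polar} we prove Theorem~\ref{thm:almost} and finish the proof of Theorem~\ref{thm:odd}. Section~\ref{sec:four} contains the proof of Theorem~\ref{thm:four}.

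\medskip

\noindent\textbf{Discussion of assumptions.} Buildings have finite thickness and may be thin. Actions preserve types, and an action is geometric if it is so on the Davis realization. In \cite{PS} the systolic complex is required to contain the Coxeter or Davis realization as a subcomplex. We do not require this. Our complexes are built from residues, in the spirit of Wise's nerve of a $C(6)$ complex \cite{Wise}, and carry an action of all type preserving automorphisms.

In Theorems~\ref{thm:main} and~\ref{thm:four} the implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is known. Indeed, finitely presented subgroups of systolic groups are systolic \cite{Za,HMP}, which rules out the excluded types. Cocompact reflection groups of $\mathbb{E}^3$ and $\mathbb{H}^3$ are not systolic by \cite{JS2}. Thus our task is to prove (i)$\Rightarrow$(iii). For rank $4$ with an infinite exponent, an argument is outlined in \cite[\S 1]{PS}. The case where some but not all special rank $3$ subgroups are finite is set aside there.

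We do not classify all systolic Coxeter groups. In rank $\geq 5$ we do not treat groups with a finite special subgroup of rank $3$, and for groups with special subgroups of type $(2,2,\infty)$ our criterion is only shown to be sufficient.

\section{Simplicial nonpositive curvature}\label{sec:prelim}

A simply-connected simplicial complex with $6$--large vertex links is automatically flag \cite[Prop 1.4]{JS}. We may therefore define our complexes by listing simplices, with the understanding that all their faces are included.

To \emph{blow up} a vertex is to replace it, in every simplex containing it, by a fixed nonempty finite set of new vertices. We use the next lemma without further mention. Its first two assertions are obvious, and the other two are in \cite[\S 2]{PS}.

\begin{lemma}
The class of $6$--large complexes is closed under passing to full subcomplexes, taking the join with a simplex, gluing two complexes along a simplex, and blowing up vertices.
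\end{lemma}

\begin{lemma}\label{lem:pieces}
Let $L$ be a union of $6$--large subcomplexes, called \emph{pieces}, no two of which share an edge. Call a vertex a \emph{joint} if it lies in more than one piece. Then $L$ is $6$--large in each of the following cases.
\begin{enumerate}
\item[(i)] Every cycle that is not contained in a piece has length $\geq 6$.
\item[(ii)] Each piece $Z$ has a positive \emph{weight} $\lambda(Z)$, distinct joints of $Z$ are at distance $\geq\lambda(Z)$ in $Z$, and every cycle in the incidence graph of joints and pieces has total weight $\geq 6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), each cycle of length $\leq 5$ lies in a piece. Since pieces share no edges, so does each clique, and the conclusion follows. In case (ii), split a cycle that is not contained in a piece into maximal subpaths contained in pieces. This gives a closed walk without backtracking in the incidence graph. Such a walk contains a cycle, so (i) holds.
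\end{proof}

The first complex in the next definition appears in \cite[\S 2]{PS}.

\begin{defin}
Let $\Theta$ be a graph of girth $\geq 6$.

The vertices of $\Theta^*$ are the vertices and the edges of $\Theta$. It has a triangle $\{\alpha,\beta,e\}$ for each edge $e=\alpha\beta$, and for each vertex $\alpha$ a simplex consisting of $\alpha$ and all the edges at $\alpha$.

The complex $\Theta^\sharp$ has vertices $a_\alpha,n_\alpha,c_\alpha$ for each vertex $\alpha$ of $\Theta$, and a vertex $d_e$ for each edge $e$. For each edge $e=\alpha\beta$ and both orderings of its endpoints, it has simplices $\{a_\alpha,a_\beta,d_e\}$, $\{a_\alpha,n_\alpha,d_e\}$ and $\{n_\alpha,c_\beta\}$.
\end{defin}

\begin{lemma}\label{lem:sharp}
The complexes $\Theta^*$ and $\Theta^\sharp$ are $6$--large.
\end{lemma}

\begin{proof}
Send each vertex to the corresponding vertex or edge midpoint of $\Theta$. Adjacent vertices are sent to points at distance $\leq 1$. Hence cycles of length $\leq 5$, and consequently cliques, lift to the complex associated with the universal cover of $\Theta$. We can thus assume that $\Theta$ is a tree.

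Then $\Theta^*$ is built by successively gluing simplices along edges, so it is $6$--large. The same holds for the full subcomplex of $\Theta^\sharp$ obtained by deleting all the $c_\beta$. A cycle through $c_\beta$ contains a subpath $n_\alpha c_\beta n_{\alpha'}$ with $\alpha\neq\alpha'$. Since $\beta$ separates $\alpha$ from $\alpha'$, the rest of the cycle passes through $a_\beta$ or $n_\beta$. Neither of these is adjacent to $n_\alpha$ or $n_{\alpha'}$, so the cycle has length $\geq 6$.
\end{proof}

\section{Residues}\label{sec:res}

Let $(W,S)$ be a Coxeter system with exponents $m_{st}$. A subset $T\subset S$ is \emph{spherical} if $W_T$ is finite. We regard a building of type $W$ as a set of chambers with Weyl distance $\delta$, and refer to \cite{AB} for the following facts. If residues of types $I$ and $J$ meet, then they meet in a residue of type $I\cap J$. If $I$ and $J$ are disjoint and commute, then a residue of type $I\cup J$ is a product. For a residue $R$ of type $\{s,t\}$, let $\Theta_R$ be the graph whose vertices are the panels of $R$ and whose edges are its chambers. This graph is connected and has girth $2m_{st}$.

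\begin{lemma}[{\cite[\S\S 2.3 and 5.3]{AB}}]\label{lem:proj}
Let $R,R'$ be distinct residues of type $T$. Let $d$ be the shortest element of the double coset $\delta(R,R')$, and let $U\subset S$ be its support. Then
$$\Pi=\{w\in R : \delta(w,w')=d \text{ for some } w'\in R'\}$$
is a residue of type $K=T\cap dTd^{-1}$, and each element of $K-U$ commutes with each element of $U$. In particular, if $d=x\in S$, then $K$ is the set of elements of $T$ commuting with $x$.
\end{lemma}

Let $\G$ be the incidence graph of chambers and panels of the building. Buildings are simply $2$--connected \cite[Thm 4.3]{R}. That is, $\pi_1\G$ is normally generated by the loops in spherical residues of rank $2$. This gives the following.

\begin{lemma}\label{lem:sc}
Let $X$ be a connected complex and $f\colon\G\rightarrow X$ a map that is surjective on fundamental groups. If $f$ is null-homotopic on each spherical residue of rank $2$, then $X$ is simply-connected.
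\end{lemma}

\begin{rem}\label{rem:action}
In each of our constructions the vertices are spherical residues, possibly decorated with one of finitely many symbols. The simplices are given by a finite list of rules applied to each chamber. Spherical residues are finite, so a group acting geometrically on the building acts geometrically on the resulting complex. To prove that $W$ is systolizable it thus suffices to check that this complex is systolic.
\end{rem}

\section{Doubled odd cycles are not systolic}\label{sec:odd}

For odd $n\geq 5$, let $W_n$ be the right-angled Coxeter group with generators $s_i,s_i'$, where $i\in\Z/n$, in which $s_i,s_i'$ commute with $s_{i+1},s_{i+1}'$ and all other exponents are infinite. Its defining graph has no triangles, so its special rank $3$ subgroups are infinite.

A bi-infinite geodesic $\gamma$ in the $1$--skeleton of a systolic complex is \emph{quasi-convex} if all the geodesics with endpoints on $\gamma$ stay uniformly close to $\gamma$. An automorphism is \emph{straight} if its orbits are at finite Hausdorff distance from such a geodesic. We use the obstruction discovered by Elsner and Przytycki.

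\begin{prop}[{\cite[proof of Thm 4.1]{EP}, see also \cite[\S 3]{PS}}]\label{prop:klein}
Let $G$ act geometrically on a systolic complex, and let $\langle g,h\mid hgh^{-1}=g^{-1}\rangle$ be a Klein bottle subgroup of $G$. Then exactly one of $g,h$ is straight.
\end{prop}

The reason is that this subgroup acts on a flat \cite{E1}, where exactly one of the two perpendicular axes is parallel to the edges. By \cite[Props 3.11 and 3.12]{E2}, that axis belongs to the straight element and the other one does not.

\begin{prop}\label{prop:odd}
The group $W_n$ is not systolic.
\end{prop}

\begin{proof}
Suppose that $W_n$ acts geometrically on a systolic complex. Put $g_i=s_is_i'$ and $h_i=s_ig_{i+1}$. Then $g_i,h_i$ generate a Klein bottle group with $h_ig_ih_i^{-1}=g_i^{-1}$. Since $h_i^2=g_{i+1}^2$, the element $h_i$ is straight if and only if $g_{i+1}$ is. By Proposition~\ref{prop:klein}, exactly one of $g_i,g_{i+1}$ is straight for each $i$. This is impossible for odd $n$.
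\end{proof}

The proper special subgroups of $W_n$ are treated in Section~\ref{sec:polar}.

\section{Arbitrary rank}\label{sec:main}

In this section and the next we prove the following, where infinite exponents are allowed.

\begin{thm}\label{thm:blocks}
Suppose that each generator in $S$ commutes with at most one other generator, and that $\max(m_{st},m_{\bar st})\geq 6$ for all distinct $s,\bar s,t\in S$ with $m_{s\bar s}=2$. Then $W$ is systolizable.
\end{thm}

This implies Theorem~\ref{thm:main}. Indeed, the types $(2,2,m)$ with $m<\infty$ are finite, and the types $(2,k,m)$ with $3\leq k,m\leq 5$ are finite or excluded.

The set $S$ is partitioned into \emph{blocks}, which are the commuting pairs and the remaining singletons. The exponents between distinct blocks are $\geq 3$. A \emph{block residue} is a residue whose type is a block.

For each two blocks $I,J$ with a finite exponent between them, choose $s\in I$ and $t\in J$ with $m_{st}$ minimal. Residues of type $\{s,t\}$ are called \emph{principal}. Let $\bar s\in I$ and $\bar t\in J$ be the other elements of the blocks, if there are any. By the minimality of $m_{st}$ we have
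\begin{equation}\label{eq:six}
m_{\bar st}\geq 6\quad\text{and}\quad m_{s\bar t}\geq 6.
\end{equation}
We name the residues containing a chamber $w$ as follows.
$$
\begin{array}{c|cccccc}
\text{residue} & A(w) & B(w) & P(w) & C(w) & C'(w) & D(w)\\ \hline
\text{type} & I & J & \{s,t\} & \{\bar s,t\} & \{s,\bar t\} & \{\bar s,\bar t\}
\end{array}
$$
Each of $C(w),C'(w),D(w)$ is omitted, here and in the simplices below, if its type does not exist or is not spherical. Let $N(w)$ be the set of residues of type $\{s,t\}$ that meet $A(w)$. Thus $N(w)$ consists of the $P(w')$ with $w'$ in the $\bar s$--panel of $w$, or of $P(w)$ alone if $I=\{s\}$. Similarly, let $N'(w)$ be the set of residues of type $\{s,t\}$ that meet $B(w)$.

\begin{constr}\label{con:blocks}
The vertices of $X$ are the block residues and the spherical rank $2$ residues whose types meet two blocks. For each chamber $w$, the complex $X$ has the simplex $\sigma(w)$ of all the block residues containing $w$. Moreover, for each two blocks $I,J$ as above, it has the simplices
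\begin{enumerate}
\item[(a)] $\{A(w),B(w),P(w),D(w)\}$,
\item[(b)] $\{A(w),D(w)\}\cup N(w)$ and $\{B(w),D(w)\}\cup N'(w)$,
\item[(c)] $\{C(w)\}\cup N(w)$ and $\{C'(w)\}\cup N'(w)$.
\end{enumerate}
\end{constr}

The edges inside $N(w)$ play the role of the diagonals added in \cite{PS}. For type $(2,3,6)$, the simplices (c) form an equilateral triangulation of the plane, onto which $X$ collapses. In higher rank there are two new points. Distinct pairs of blocks interact only through the simplices $\sigma(w)$. Furthermore, $P$ and $D$ are attached in different ways, even though both may have exponent $3$.

We verify simple-connectedness first, and the link condition in Section~\ref{sec:links}.

\begin{lemma}\label{lem:blocksc}
The complex $X$ is simply-connected.
\end{lemma}

\begin{proof}
Let $X_1$ be the union of the simplices $\sigma(w)$. Define $f\colon\G\rightarrow X_1$ by sending a chamber $w$ to the barycenter of $\sigma(w)$, and a panel to the block residue containing it. The simplices of two distinct chambers share at most one vertex, and residues are gallery connected. Hence $X_1$ is connected and $f$ is surjective on fundamental groups. It is clear that $X$ is connected as well.

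Every loop in $X$ can be homotoped into $X_1$. Indeed, the vertices $C,C',D$ are pairwise non-adjacent and have connected links, so we can push the loop off them. Next, by (b), an edge joining two principal residues is homotopic to a path of length $2$ through a block residue. Finally, the block residues in the link of a principal residue $P$ span a copy of the connected graph $\Theta_P$, so we can push the loop off each $P$.

By Lemma~\ref{lem:sc}, it remains to contract the image of a loop in a spherical residue $R$ of rank $2$. If $R$ is a block residue, then this image lies in the star of $R$. Otherwise it is homotopic to a closed edge-path made of edges $A(w)B(w)$ with $w\in R$. If $R$ is of the form $P$ or $D$, then this path lies in the link of $R$.

Suppose that $R$ is of the form $C$; the case of $C'$ is symmetric. A subpath $A(w)B(w)A(w')$ comes from chambers $w,w'$ in a common $t$--panel, so by (a) it is homotopic to $A(w)P(w)A(w')$. After these replacements, (b) allows us to push the path off each $A(w)$ into the simplex $N(w)$. The resulting path lies in the link of $R$.
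\end{proof}

\section{Vertex links}\label{sec:links}

In this section we show that the links in Construction~\ref{con:blocks} are $6$--large. The construction is symmetric in $I$ and $J$, so it suffices to consider the vertices $A,P,C$ and $D$. A simplex from the list that contains such a vertex can always be written with $w$ in the corresponding residue.

\begin{prop}
The link of a block residue $A$ is $6$--large.
\end{prop}

\begin{proof}
Let $I$ be the type of $A$. For each block $J\neq I$, let $L_J$ be the part of the link coming from the simplices (a) and (b) for $I,J$. If all the exponents between $I$ and $J$ are infinite, let $L_J$ be the discrete set of the residues of type $J$ meeting $A$.

The simplex $N=N(w)$ is the same for all $w\in A$. We obtain $L_J$ by coning off $N$ with each of the vertices $D(w)$, and then coning off each simplex $\{P(w),D(w)\}$ with $B(w)$. The vertices $B(w)$ for $w\in A$ are distinct, since $A\cap B(w)=\{w\}$. Thus $L_J$ is $6$--large, and the $B(w)$ are pairwise non-adjacent in $L_J$.

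The link of $A$ is the union of the pairwise disjoint complexes $L_J$ and the pairwise disjoint simplices $\sigma(w)-\{A\}$, for $w\in A$. We give these pieces weights $2$ and $1$, respectively. The simplex $\sigma(w)-\{A\}$ meets $L_J$ only in $B(w)$. Hence a cycle in the incidence graph passes through at least two pieces of each kind, and Lemma~\ref{lem:pieces}(ii) applies.
\end{proof}

\begin{prop}
The link of a principal residue $P$ is $6$--large.
\end{prop}

\begin{proof}
The graph $\Theta_P$ has girth $2m_{st}\geq 6$. For a chamber $w\in P$ with $s$--panel $\alpha$ and $t$--panel $\beta$, put $d_w=D(w)$ and
\begin{align*}
a_\alpha&=A(w), & n_\alpha&=N(w)-\{P\}, & c_\alpha&=C'(w),\\
a_\beta&=B(w), & n_\beta&=N'(w)-\{P\}, & c_\beta&=C(w).
\end{align*}
Each of the residues $a_\alpha,c_\alpha$ meets $P$ exactly in $\alpha$, each of $a_\beta,c_\beta$ meets it exactly in $\beta$, and $d_w$ meets it exactly in $w$. So these vertices are well defined and distinct.

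The sets $n_\alpha,n_\beta$ are pairwise disjoint. Indeed, if $P'\in n_\alpha$, then $\bar s$ is the shortest element of $\delta(P,P')$. Since $\bar s$ commutes with $s$ but not with $t$, the residue $\Pi$ from Lemma~\ref{lem:proj} is $\alpha$. Thus $P'$ determines $\alpha$. For $P'\in n_\beta$ the shortest element is $\bar t$, and $P'$ determines $\beta$ in the same way.

The simplices (a)--(c) containing $P$ contribute to its link the simplices
$$\{a_\alpha,a_\beta,d_w\},\quad \{a_\alpha,d_w\}\cup n_\alpha,\quad \{a_\beta,d_w\}\cup n_\beta,\quad \{c_\beta\}\cup n_\alpha,\quad \{c_\alpha\}\cup n_\beta.$$
Hence the link is obtained from $\Theta_P^\sharp$ by passing to the full subcomplex on the vertices that are present, and blowing up the vertices $n_\alpha,n_\beta$. It is $6$--large by Lemma~\ref{lem:sharp}.
\end{proof}

\begin{prop}
The links of $C$ and $D$ are $6$--large.
\end{prop}

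\begin{proof}
The vertices of the link of $C$ are the $P(w)$ with $w\in C$, and they correspond to the $t$--panels of $C$. The link is the union of the simplices $N(w)$, which correspond to the $\bar s$--panels of $C$. The incidence graph of these vertices and simplices is $\Theta_C$, which has girth $\geq 12$ by~\eqref{eq:six}. We apply Lemma~\ref{lem:pieces}(ii) with all weights equal to $1$.

In the link of $D$, the vertices $P(w)$ correspond to the chambers of $D$, and the vertices $A(w),B(w)$ to its panels. By (a) and (b), this link is $\Theta_D^*$. Since $m_{\bar s\bar t}\geq 3$, it is $6$--large by Lemma~\ref{lem:sharp}.
\end{proof}

Together with Lemma~\ref{lem:blocksc} and Remark~\ref{rem:action}, this completes the proofs of Theorems~\ref{thm:blocks} and~\ref{thm:main}.

\section{Infinite exponents}\label{sec:polar}

In this section a generator may commute with many others. Let $\Gamma$ be the defining graph of $W$. An \emph{end} is a pair $(s,e)$, where $s$ is a vertex of an edge $e$ of $\Gamma$.

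\begin{defin}
A \emph{polarization} of $\Gamma$ assigns a letter $V$ or $H$ to each end, so that the two letters of an edge $st$ are distinct if $m_{st}=2$, and equal if $3\leq m_{st}\leq 5$. The \emph{weight} of $st$ is $3$ if $m_{st}=2$, it is $4$ if its letters are equal, and it is $5$ otherwise.

A cycle in $\Gamma$ \emph{switches} at a vertex if its two ends at that vertex have distinct letters. The \emph{weight} of a cycle is the sum of the weights of its edges minus the number of its switches. The polarization is \emph{admissible} if every cycle has weight $\geq 12$.
\end{defin}

The letters record whether a wall runs along the edges of an equilateral triangulation or perpendicularly to them. This is the distinction behind the construction for $\mathcal{VH}$--complexes in \cite{EP}. The weights are angles measured in units of $\frac{\pi}{6}$, so that admissibility is modeled on Moussong's link condition \cite{M}. Conditions on oriented defining graphs were used for Artin groups by Soergel \cite{So}.

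\begin{thm}\label{thm:polar}
If $\Gamma$ has an admissible polarization, then $W$ is systolizable.
\end{thm}

Let $\nu_e=1$ if $e$ has weight $3$ or letters $HH$, and let $\nu_e=2$ otherwise. The weight of $e$ equals $2\nu_e$ plus the number of its letters $H$. Hence a cycle $c$ with $h(c)$ vertices at which both of its ends have letter $H$ has weight
\begin{equation}\label{eq:even}
2\Big(h(c)+\sum_{e\subset c}\nu_e\Big).
\end{equation}
In particular, this weight is even.

\begin{constr}\label{con:polar}
We use finitely many symbols, each having a spherical type. For a symbol $y$ and a chamber $w$, the vertex $y(w)$ is the pair consisting of $y$ and the residue of that type containing $w$. Let $y[w,s]$ be the set of all the $y(w')$ with $w'$ in the $s$--panel of $w$. The chambers themselves are also vertices.

For each $s\in S$ there is a symbol $u_s$ of type $\{s\}$. For each end $(s,e)$ with letter $V$ there is a symbol $x_{s,e}$ of type $\{s\}$. Let $U_s(w)$ consist of $u_s(w)$ and all these $x_{s,e}(w)$. For an edge $e=st$ with letter $H$ at $t$, we define $x_{t,e}$ as follows. If $e$ has weight $3$, then $x_{t,e}=x_{s,e}$. Otherwise, $x_{t,e}$ is a new symbol $z=z_e$ of type $\emptyset$, which is the same for both ends if $e$ has letters $HH$. Thus $\{x_{s,e},x_{t,e}\}$ always has $\nu_e$ elements.

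For each chamber $w$, the complex $X$ has the following simplices, where we suppress the argument $w$.
\begin{enumerate}
\item[(a)] $\{w\}\cup U_s$ for each $s$, then $\{w,x_{s,e}\}\cup U_s$ for each end $(s,e)$, and $\{w,x_{s,e},x_{t,e}\}$ for each edge $e=st$.
\item[(b)] $U_s\cup x_{s,e}[w,s]$ for each end $(s,e)$ with letter $H$.
\item[(c)] For each edge $e=st$ of weight $4$, with a new symbol $p$ of type $\{s,t\}$: the triangle $\{p,x_{s,e},x_{t,e}\}$ if the letters are $VV$, and the simplices $\{p\}\cup z[w,s]$ and $\{p\}\cup z[w,t]$ if they are $HH$.
\item[(d)] For each edge $e=st$ of weight $5$ with letter $V$ at $s$, with new symbols $y,y'$ of type $\{s\}$, $v$ of type $\{t\}$, and $p$ of type $\{s,t\}$:
\begin{gather*}
\{p\}\cup y'[w,t],\quad \{v\}\cup y'[w,t],\quad \{y,v,y'\},\\
\{z,y,v\},\quad \{v\}\cup z[w,t],\quad \{x_{s,e},z,y\}.
\end{gather*}
\end{enumerate}
\end{constr}

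\begin{lemma}\label{lem:polarsc}
The complex $X$ is simply-connected.
\end{lemma}

\begin{proof}
Let $X_1$ be the union of the stars of the chambers. The stars of distinct chambers $w,w'$ meet in $U_s(w)$ if $w,w'$ are $s$--adjacent, and are disjoint if they are not adjacent. Hence there is a homotopy equivalence $f\colon\G\rightarrow X_1$ sending the $s$--panel of $w$ to $u_s(w)$.

Let $R$ be a residue whose type is an edge $e=st$. Let $Z_R$ be the union over $w\in R$ of the simplices $U_s\cup\{x_{s,e}\}$, $\{x_{s,e},x_{t,e}\}$ and $\{x_{t,e}\}\cup U_t$. Let $Y_R$ be the union of $Z_R$ and the simplices (b)--(d) associated with $e$ and with the chambers of $R$. Then $Y_R\cap X_1=Z_R$ is connected, and distinct $Y_R$ meet only inside $X_1$. Moreover, the restriction of $f$ to $R$ is homotopic into $Z_R$. By van Kampen's theorem and Lemma~\ref{lem:sc}, it suffices to show that $Y_R$ is contractible.

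For weight $3$, with letter $V$ at $s$, the simplex $x_{s,e}[w,t]$ is the same for all $w\in R$, and $Y_R$ is obtained from it by gluing simplices along faces. For weight $4$, we obtain $Y_R$ in the same way from the star of $p$. For weight $5$, start with the star of $p$ and add the remaining simplices (d) in the order in which they are listed, then (b), and then the $U_s$. At each step we glue simplices, or cones with vertex $y$ or $x_{s,e}$, along simplices or trees.
\end{proof}

\begin{lemma}\label{lem:polarlinks}
If the polarization is admissible, then the vertex links of $X$ are $6$--large.
\end{lemma}

\begin{proof}
First consider a chamber $w$. For each $s$, its link has a piece $L_s$, which is the join of the simplex $U_s$ with the discrete set of the $x_{s,e}$ having letter $H$ at $s$. The other pieces are the edges $x_{s,e}x_{t,e}$ with $\nu_e=2$. The joints are the $x_{s,e}$, and each lies in exactly two pieces. Hence a cycle $\gamma$ that is not contained in a piece traces a closed walk $c$ in $\Gamma$ that repeats no edge. For each edge $e$ of $c$, the cycle $\gamma$ changes pieces at $\nu_e$ vertices. It has at least one more vertex for each passage of $c$ between two ends with letter $H$. If $c$ has at least $6$ edges, then so does $\gamma$. Otherwise $c$ is a cycle, and $\gamma$ has length $\geq 6$ by~\eqref{eq:even}. Thus Lemma~\ref{lem:pieces}(i) applies.

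Next consider a vertex $u$ of $U_s=U_s(w)$, and let $\pi$ be the $s$--panel of $w$. Let $M$ be the union of the simplices $x_{s,e}[w,s]$ and the edges $w'x_{s,e}(w')$, where $w'\in\pi$ and $(s,e)$ has letter $H$. Then $M$ is $6$--large by Lemma~\ref{lem:pieces}(ii), where these simplices have weight $1$ and the stars of the $w'$ have weight $2$. If $u=u_s(w)$, then its link is the join of $M$ with $U_s-\{u\}$, so it is $6$--large.

Otherwise $u=x_{s,e}(w)$ for some $e=st$. Its link is the union of the same join and a second piece, which meets the join in the discrete set $\pi$. The second piece is the union over $w'\in\pi$ of the paths
$$w',\ U_t(w'),\ x_{s,e}[w',t]-\{u\};\qquad w',\ x_{t,e}(w'),\ p;\qquad\text{or}\qquad w',\ z(w'),\ y,$$
for $e$ of weight $3,4$ or $5$, respectively. Here and below, a set stands for a blown-up vertex. These paths have only their last term in common. Hence the second piece is a blown-up tree, in which distinct chambers are at distance $4$. In the join they are at distance $2$, so Lemma~\ref{lem:pieces}(ii) applies.

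The link of $z(w)$ is a blown-up hexagon. For letters $HH$ and for weight $5$, respectively, it is
\begin{gather*}
w,\ U_s,\ z[w,s]-\{z\},\ p,\ z[w,t]-\{z\},\ U_t,\\
w,\ x_{s,e},\ y,\ v,\ z[w,t]-\{z\},\ U_t.
\end{gather*}

The links of $y(w)$ and $y'(w)$ are the unions, over $w'$ in the $s$--panel of $w$, of the paths
$$x_{s,e},\ z(w'),\ v(w'),\ y'\qquad\text{and}\qquad y,\ v(w'),\ y'[w',t]-\{y'\},\ p,$$
respectively. These paths have length $3$ and share only their endpoints, so both links are blown-up graphs of girth $6$. The link of $v(w)$ consists of the simplices $z[w,t]$ and $y'[w,t]$, joined by the disjoint paths $z(w'),y(w'),y'(w')$ for $w'$ in the $t$--panel of $w$. It is $6$--large by Lemma~\ref{lem:pieces}(ii).

Finally, let $R$ be the residue of $p(w)$. For letters $VV$, the link of $p(w)$ is $\Theta_R$. For letters $HH$, it has a vertex for each chamber and a simplex for each panel of $R$, and $m_{st}\geq 3$. For weight $5$, it has a vertex for each $s$--panel and a simplex for each $t$--panel, and $m_{st}\geq 6$. In each case it is $6$--large by Lemma~\ref{lem:pieces}(ii) with weights $1$.
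\end{proof}

Lemmas~\ref{lem:polarsc} and~\ref{lem:polarlinks} prove Theorem~\ref{thm:polar}.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Order $S$ linearly. Give each edge labeled by $2$ the letter $H$ at its smaller vertex, and give all the other ends the letter $V$. By~\eqref{eq:even}, a cycle of length $k$ with $j$ edges labeled by $2$ has weight at least $2(2k-j)$. Under our hypothesis this is $\geq 12$ unless $k=j=5$. In that case both ends at the smallest vertex of the cycle have letter $H$, so the weight is again $\geq 12$.
\end{proof}

\begin{rem}\label{rem:one}
Suppose that all the switches occur at a single vertex, and that in each cycle the weights of the edges sum to at least $12$. Then the polarization is admissible, since the weight of each cycle is even and $\geq 11$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:odd} and Theorem~\ref{thm:polar}, it remains to find admissible polarizations of the proper full subgraphs of the defining graph of $W_n$. By symmetry and restriction, it suffices to treat the graph obtained by deleting $s_0'$. For $1\leq i\leq n-1$, give all the ends at $s_i$ and $s_i'$ the letter $V$ if $i$ is odd, and $H$ if $i$ is even. The letters at $s_0$ are then determined. There are no triangles, so Remark~\ref{rem:one} applies.
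\end{proof}

\section{Rank four}\label{sec:four}

In this section we prove Theorem~\ref{thm:four}. We begin with a construction that makes sense in any rank.

Suppose that $x\in S$ is such that $T=S-\{x\}$ is spherical. Let $T_0\subset T$ be the set of generators commuting with $x$, and let $\J$ be the family of maximal spherical sets containing $x$. For $J\in\J$, put $\lambda(J)=2$ if $J$ contains some $t$ with $m_{xt}\geq 6$, and $\lambda(J)=1$ otherwise. In the first case the remaining elements of $J$ commute with $x$ and $t$, by the classification of finite Coxeter groups.

Let $\Theta$ be the following bipartite graph. Its vertices of the first kind are the cosets of $W_{T_0}$ in $W_T$. Its vertices of the second kind are the pairs $(J,F)$, where $J\in\J$ and $F$ is a coset of $W_{J\cap T}$ in $W_T$. Two vertices of distinct kinds are adjacent if their cosets meet. The \emph{weight} of a cycle in $\Theta$ is the sum of $\lambda(J)$ over its vertices of the second kind.

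\begin{prop}\label{prop:points}
Suppose that any two distinct members of $\J$ intersect in a subset of $T_0\cup\{x\}$, and that every cycle in $\Theta$ has weight $\geq 6$. Then $W$ is systolizable.
\end{prop}

\begin{constr}
A \emph{point} is a residue of type $T$, and a \emph{cell} is a residue with type in $\J$. For a cell $C$ of type $J$, put $\lambda(C)=\lambda(J)$. For any residue $Q$, let $\pt(Q)$ be the set of points meeting $Q$.

The vertices of $X$ are the points and the cells with $\lambda=2$. A cell $C$ with $\lambda(C)=1$ contributes the simplex $\pt(C)$. A cell $C$ with $\lambda(C)=2$ contributes the simplices $\{C\}\cup\pt(\pi)$, for all the $x$--panels $\pi\subset C$.
\end{constr}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
Define $f\colon\G\rightarrow X$ by sending each chamber, and each panel with type in $T$, to the point containing it, and each $x$--panel $\pi$ to the barycenter of $\pt(\pi)$. The contribution of a cell $C$ is a simplex or a cone, and any two points in it are joined by the image of a gallery in $C$. Hence $X$ is connected and $f$ is surjective on fundamental groups. Each spherical residue of rank $2$ lies in a point or in a cell. Thus $X$ is simply-connected by Lemma~\ref{lem:sc}.

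A cell $C$ with $\lambda(C)=2$ is the product of a residue $Q$ of type $\{x,t\}$, where $m_{xt}\geq 6$, with another residue. Its link has a vertex for each $t$--panel and a simplex for each $x$--panel of $Q$. It is therefore $6$--large by Lemma~\ref{lem:pieces}(ii).

Now fix a point $R$. Suppose that a cell $C$ of type $J$ meets $R$ and another point $R'$, and let $d,U,\Pi,K$ be as in Lemma~\ref{lem:proj}. Choose $w\in C\cap R$ and $w'\in C\cap R'$ at minimal distance. The element $\delta(w,w')\in W_J$ cannot be shortened on either side by a generator in $T$, so it equals $d$. Hence $U\subset J$, and $C$ meets $\Pi$. By the minimality of $d$, the set $U$ contains $x$ and is connected in the Coxeter diagram.

If $U\neq\{x\}$, then $U$ is not contained in $T_0\cup\{x\}$, so $J$ is the only member of $\J$ containing $U$. The set $U\cup K$ is spherical, since $K-U\subset T$ commutes with $U$. Thus $K\subset J$ and $\Pi\subset C$. Consequently $C$ is the only cell meeting both $R$ and $R'$.

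If $U=\{x\}$, then $\Pi$ is a residue of type $T_0$. Let $n(\Pi)$ be the set of all the points $R'$ with $U=\{x\}$ that give this $\Pi$. Then $n(\Pi)=\pt(\pi)-\{R\}$ for each $x$--panel $\pi$ meeting $\Pi$. A cell meets both $R$ and a given $R'\in n(\Pi)$ if and only if it meets $\Pi$. It follows that the link of $R$ is a blow-up of a complex $L$ in which each $n(\Pi)$ is a single vertex.

The complex $L$ has one piece for each cell $C$ meeting $R$. This piece contains $n(\Pi)$ exactly when $C$ meets $\Pi$, and it has no other joints. It is a simplex if $\lambda(C)=1$, and a star with center $C$ if $\lambda(C)=2$. Thus the incidence graph of joints and pieces is a subgraph of the graph $\Theta(R)$, which is defined like $\Theta$ with residues in $R$ in place of cosets.

We claim that each cycle in $\Theta(R)$ has weight $\geq 6$. Choose an edge of the cycle and a chamber $c$ lying in the residues at both of its ends. The map $w\mapsto\delta(c,w)$ induces a weight preserving map $\Theta(R)\rightarrow\Theta$, under which no other edge has the same image as the chosen one. Hence the image of the cycle traverses that edge exactly once, so it contains a cycle of $\Theta$. This proves the claim. In particular no two pieces share two vertices, and $L$ is $6$--large by Lemma~\ref{lem:pieces}(ii).
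\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Assume (i). If $W$ is finite, there is nothing to prove. Otherwise, $S$ has at most three spherical triples, since an infinite $W$ with four of them is the reflection group of a compact Euclidean or hyperbolic tetrahedron. The absence of excluded types means the following.

\smallskip

\noindent $(*)$ \emph{If a non-spherical triple has finite exponents and one of them is $2$, then the other two are $\geq 3$, and one of these is $\geq 6$.}

\smallskip

We argue according to the number of spherical triples.

\smallskip

\noindent\emph{No spherical triple.} If all the exponents are finite, then we apply Theorem~\ref{thm:main}. Otherwise, the defining graph $\Gamma$ has a vertex $v$ whose deletion leaves a forest. We polarize $\Gamma$ so that all the edges with labels $\geq 6$ have weight $5$. Since $\Gamma-v$ is a forest, this can be done so that at each vertex other than $v$ all the ends have the same letter. By $(*)$, the weights of the edges in each cycle sum to at least $12$. Hence Remark~\ref{rem:one} and Theorem~\ref{thm:polar} apply.

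In the remaining cases we verify the hypotheses of Proposition~\ref{prop:points}. The first hypothesis will be evident from the description of $\J$.

\smallskip

\noindent\emph{One spherical triple, $T=\{a,b,c\}$.} The members of $\J$ are the pairs $\{x,t\}$ with $m_{xt}<\infty$. If there are no such pairs, then $\J=\{\{x\}\}$ and $\Theta$ has no cycles.

If $T_0=\emptyset$, then the cycles of $\Theta$ are cycles in the Cayley graph of $W_T$. Such a cycle of length $<6$ is a square labeled by commuting $t,t'$. By $(*)$, one of $\{x,t\},\{x,t'\}$ has $\lambda=2$, so the square has weight $\geq 6$.

Suppose now that $a\in T_0$. Each $t\in\{b,c\}$ with $m_{xt}<\infty$ satisfies $m_{xt},m_{at}\geq 3$, so $T_0=\{a\}$. If there is only one such $t$, then the cycles of $\Theta$ have weight $m_{at}\lambda(\{x,t\})$, which is $\geq 6$ by $(*)$. If there are two, then $W_T$ is irreducible, so $m_{ab},m_{ac}\leq 5$. By $(*)$, both $\{x,b\}$ and $\{x,c\}$ have $\lambda=2$. A cycle of weight $4$ would then give a square in the Cayley graph with an edge labeled by $a$. This is impossible, since $a$ commutes with neither $b$ nor $c$.

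\smallskip

\noindent\emph{Two spherical triples, $T=\{y,a,b\}$ and $J=\{x,a,b\}$.} We are free to exchange $x$ with $y$, and $a$ with $b$. If $m_{xy}=\infty$, then $\J=\{J\}$ and $\Theta$ is a disjoint union of stars. We can thus assume that $m_{xy}<\infty$, so that $\J=\{J,\{x,y\}\}$.

If $m_{xy}=2$, then by $(*)$ neither $a$ nor $b$ commutes with $x$ or $y$. Then $W_T$ and $W_J$ are irreducible, so their exponents are $\leq 5$, which contradicts $(*)$. Hence $m_{xy}\geq 3$ and $T_0\subset\{a,b\}$.

The graph $\Theta$ consists of disjoint stars, one for each coset of $W_{\{a,b\}}$, joined by \emph{bridges}, which are the edges of the Cayley graph labeled by $y$. Each bridge joins two distinct stars, so each cycle crosses at least two bridges. Let $Y\subset\{a,b\}$ be the set of generators commuting with $y$. By $(*)$ we have $Y\cap T_0=\emptyset$. If a cycle crosses exactly two bridges, then by Lemma~\ref{lem:proj} they are of the form $\{g,gy\}$ and $\{gu,gyu\}$ with $1\neq u\in W_Y$. Since $u\notin W_{T_0}$, the cycle passes through the centers of both stars. This settles the case $m_{xy}\geq 6$, where the bridges have weight $2$.

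Let $m_{xy}\leq 5$. If $Y=T_0=\emptyset$, then each cycle crosses at least three bridges, and they alternate with centers of stars. So its weight is $\geq 6$. Otherwise we can assume that $a$ commutes with $x$. Then $m_{ay}\geq 6$ by $(*)$, so $b$ commutes with $a$ and $y$. Using $(*)$ again we get $m_{bx}\geq 6$. Thus $T_0=\{a\}$ and $\lambda(J)=2$. Now $\Theta$ is the subdivided $1$--skeleton of a prism over an $m_{ay}$--gon, with horizontal edges of weight $1$ and vertical edges of weight $2$. All its cycles have weight $\geq 6$.

\smallskip

\noindent\emph{Three spherical triples.} Let $a$ be the generator common to all three, and let $\{x,q,r\}$ be the fourth triple. If the latter has an exponent $2$, then by $(*)$ we can name its elements so that $m_{xq}=2$, $m_{xr}\geq 6$ and $m_{qr}\geq 3$. Then $a$ commutes with $x$ and $r$. If it has no exponent $2$, then $a$ commutes with at least two of its elements, since each spherical triple contains a commuting pair. We name these two elements $x$ and $r$.

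In both cases $T=\{q,r,a\}$ and $\J=\{\{x,q,a\},\{x,r,a\}\}$. Since $r$ commutes with $a$, the cosets of $W_{\{q,a\}}$ and of $W_{\{r,a\}}$ in $W_T$ are the vertices and the edges of a graph $\Omega$ without loops. Since $r$ does not commute with $q$, Lemma~\ref{lem:proj} shows that $\Omega$ has no multiple edges. So its girth is $\geq 3$.

If $m_{xq}=2$, then $T_0=\{q,a\}$. Up to leaves, $\Theta$ is a subdivision of $\Omega$ in which each edge of $\Omega$ has weight $2$. If $m_{xq}\geq 3$, then $T_0=\{a\}$, and $\Theta$ is a subdivision of $\Omega$ in which each vertex and each edge of $\Omega$ has weight $\geq 1$. In either case all the cycles have weight $\geq 6$.
\end{proof}

\end{document}
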